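\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\begin{document}

\title[Graph manifolds and iterated torus knots]{Graph manifolds and covers branched over iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cover of $S^3$ branched over an iterated torus knot is a graph manifold. We show that for some of these knots, for example for the $(2,3)$-cable of the right-handed trefoil, every closed orientable graph manifold is such a cover. All iterated torus knots with this property are determined in terms of their cabling coefficients. For the remaining ones, every branched cover is irreducible.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
This article concerns finite branched covers $F:M\to S^3$, where $M$ is a closed connected oriented $3$-manifold and $F$ is unbranched outside a given link $L$. We then call $M$ a {\it cover over} $L$. The covers are not assumed to be regular.

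A link is {\it universal} if every closed connected orientable $3$-manifold is a cover over it. The first universal links were found by Thurston \cite{Th}. Hilden, Lozano and Montesinos constructed a universal knot \cite{HLM1} and proved that all two-bridge links other than torus links are universal \cite{HLM2}.

By a {\it graph manifold} we mean a closed connected orientable $3$-manifold which can be cut along disjoint tori into circle bundles over surfaces \cite{W}. This class contains all orientable Seifert manifolds and is closed under connected sums. The exterior of an iterated torus link is a union of Seifert pieces, and these pieces lift to any cover. So all covers over such a link are graph manifolds, and these links are the standard examples of non-universal ones (see \cite{HLM3}). The question arises whether this is the only restriction. Call a link {\it graph-universal} if every graph manifold is a cover over it. Is there a graph-universal iterated torus link, and which iterated torus knots are graph-universal?

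The closest earlier result is due to N\'u\~nez and Ram\'{\i}rez-Losada \cite{NR}, who treated the corresponding question for Seifert manifolds. They showed that every closed orientable Seifert manifold with orientable base and nonzero Euler number is a cover over the trefoil. To our knowledge, no link was known whose covers are exactly the graph manifolds. We answer both questions above.

Let $K_0$ be the unknot. For $i=1,\dots,n$, let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, where $p_i\geq 2$ is the winding number and $\gcd(p_i,q_i)=1$. Since the two parameters of the torus knot $K_1$ can be interchanged, we assume that $|q_1|>p_1$. Every nontrivial iterated torus knot has the form $K=K_n$ with $n\geq 1$. Put $r_i=q_i/p_i$.

Define open intervals $J_i\subset\mathbb R$ with integer ends as follows. Put $J_0=(-1,1)$. Suppose that $J_{i-1}$ is defined and $r_i\notin J_{i-1}$. Then $r_i$ is outside the closure $\overline J_{i-1}$, since it is not an integer. Let $\rho_i$ be the end of $J_{i-1}$ which is farther from $r_i$, and let $J_i$ be the open interval with the ends
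\begin{equation}\label{J}
p_iq_i\qquad\text{and}\qquad p_iq_i+p_i\rho_i-q_i .
\end{equation}
If $r_i\in J_{i-1}$, the construction stops. Note that $J_1$ is always defined.

In Section \ref{general} (see Theorem \ref{crit}) we give a sufficient condition for an arbitrary link to be graph-universal. It is used in Section \ref{proof1} to prove

\begin{thm}\label{main}
The following properties of an iterated torus knot $K=K_n$ are equivalent:
\begin{itemize}
\item[$(i)$] $K$ is graph-universal;
\item[$(ii)$] $S^1\times S^2$ is a cover over $K$;
\item[$(iii)$] some cover over $K$ contains a sphere which does not bound a ball;
\item[$(iv)$] $r_i\in J_{i-1}$ for some $i$, $2\leq i\leq n$.
\end{itemize}
\end{thm}

For two familiar classes of knots the condition takes a simple form.

\begin{thm}\label{cor}
$(i)$ The $(p_2,q_2)$-cable of the positive torus knot $T_{p,q}$ is graph-universal if and only if
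$$pq-p-q<q_2/p_2<pq.$$
In particular, a closed connected orientable $3$-manifold is a graph manifold if and only if it is a cover over the $(2,3)$-cable of the right-handed trefoil.

$(ii)$ A nontrivial iterated torus knot which admits a positive $L$-space surgery is graph-universal if and only if it is not the link of a plane curve singularity.
\end{thm}

Theorem \ref{cor} is deduced in Section \ref{proof2}. We do not classify graph-universal links with several components, or knots whose construction involves connected sums. For these we have only the sufficient condition of Theorem \ref{crit}.

\section{Preliminary results}
\subsection{Caps and tubes.}\label{caps}
Fix a link $L\subset S^3$. A map $F:N\to S^3$ of a compact oriented $3$-manifold is called {\it admissible} if
\begin{itemize}
\item $F^{-1}(L)$ is a link, possibly empty, in the interior of $N$;
\item $F$ is an orientation preserving local embedding outside $F^{-1}(L)$;
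\item a tubular neighbourhood of each component of $F^{-1}(L)$ covers a tubular neighbourhood of a component of $L$, with branching at most along the core.
\end{itemize}
If $N$ is closed and connected, this means that $N$ is a cover over $L$. The composition of $F$ with a finite cover of $N$ branched over some components of $F^{-1}(L)$ is again admissible.

Let $T\subset S^3\setminus L$ be a torus and $H=H_1(T,\mathbb Q)$. The {\it slope} of a nonzero vector of $H$ is its class in $\mathbb P(H)$. We regard slopes as the rational points of the circle $\mathbb P(H\otimes\mathbb R)$.

A boundary torus $B$ of $N$ {\it lies over} $T$ if $F|_B$ is a covering of $T$. A collar of $B$ is then mapped to one of the two sides of $T$, called the {\it side} of $B$. We identify $H_1(B,\mathbb Z)$ with its image in $H_1(T,\mathbb Z)$ and call it the {\it lattice} of $B$. If two boundary tori over $T$ have equal lattices and opposite sides, they can be glued by an isomorphism of coverings, and the resulting map is admissible.

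\begin{df}
A {\it cap} over $T$ is an admissible map $F:N\to S^3$ of a solid torus whose boundary lies over $T$. Its side and its lattice are those of $\partial N$. Its {\it meridian} $m\in H_1(T,\mathbb Z)$ is the class, defined up to sign, of the boundary of a meridian disc of $N$. The slope of the cap is the slope of $m$.

A cap is {\it good} if there is a product structure $N=D^2\times S^1$ such that $F^{-1}(L)$ contains a fibre $\{z\}\times S^1$. It has {\it type} $(s,f)$ if its slope is $s$ and there is a product structure in which $F^{-1}(L)$ contains at least two fibres and the fibres in $\partial N$ have slope $f$.
\end{df}

Only a collar of $\partial N$ is required to be mapped to one side of $T$. The image of a cap may be the whole of $S^3$.

\begin{lem}\label{sub}
Let a cap have lattice $\Lambda$ and meridian $m$. Then the following caps exist on the same side.
\begin{itemize}
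\item[$(i)$] For each subgroup $\Lambda'\subset\Lambda$ of finite index containing $m$, a cap with lattice $\Lambda'$ and meridian $m$. It is good if the given cap is good.
\item[$(ii)$] If the given cap is good, a good cap with meridian $em$ for each $e\geq1$.
\item[$(iii)$] If the given cap has type $(s,f)$, a cap of type $(s,f)$ in which the inverse image of $L$ contains at least three fibres.
\end{itemize}
\end{lem}
\proof For $(i)$ take an unbranched cyclic cover of the solid torus. For $(ii)$ and $(iii)$ take a cyclic cover branched along one of the fibres in $F^{-1}(L)$. \qed

\begin{lem}\label{fill}
Let $\Sigma$ be a connected oriented planar surface with boundary circles $\partial_0,\dots,\partial_l$. Let $F:\Sigma\times S^1\to S^3$ be an admissible map such that each $B_j=\partial_j\times S^1$ lies over a torus in $S^3\setminus L$. Suppose that for $j=1,\dots,l$ we are given a cap $N_j$ over the same torus as $B_j$ and on the opposite side, whose meridian $m_j$ belongs to the lattice of $B_j$ and projects to $\partial_j$ with degree one. Let $m_0\in H_1(B_0,\mathbb Z)$ be the class which projects to $\partial_0$ with degree one and satisfies
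$$m_0+m_1+\dots+m_l=0\quad\text{in}\ H_1(\Sigma\times S^1,\mathbb Z).$$
Then there is a cap on the side of $B_0$ with meridian $m_0$.

If at least two of the $N_j$ are good, or if $F^{-1}(L)$ contains at least two fibres, then this cap has type $(s,f)$, where $s$ is the slope of $m_0$ and $f$ is the slope of the fibres in $B_0$.
\end{lem}
\proof The restriction $H^1(\Sigma,\mathbb Z)\to\bigoplus_{j\geq1}H^1(\partial_j,\mathbb Z)$ is an isomorphism. So we can change the trivialization in such a way that $m_j$ is the class of $\partial_j\times\{1\}$ for all $j\geq1$, and hence also for $j=0$.

Let $h_j$ be the class of a fibre in $B_j$. Choose $k\geq1$ such that $kh_j$ belongs to the lattice of $N_j$ for all $j\geq 1$, and compose $F$ with $(z,w)\mapsto(z,w^k)$. The lattice of $B_j$ becomes $\langle m_j,kh_j\rangle$. By Lemma \ref{sub}$(i)$ we can glue to $B_j$ a cap with meridian $m_j$. The product structure extends over the glued solid tori, so the result is $D^2\times S^1$ with meridian $m_0$. If $N_j$ is good, the extension can be chosen so that a fibre inside the $j$-th solid torus is mapped to $L$. \qed

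\begin{df}
A {\it tube} over $T$ is an admissible map of $S^1\times S^1\times[0,1]$ both of whose ends lie over $T$. If $F_0$ and $F_1$ are its restrictions to the ends, then $F_{1*}F_{0*}^{-1}\in GL(H)$ is called its {\it transfer}.
\end{df}

An unbranched cover of a tube has the same transfer, and its lattice at a chosen end can be any subgroup of finite index in the original lattice. Suppose that the terminal end of one tube and the initial end of another have opposite sides. Then suitable covers of these tubes can be glued, and we get a tube whose transfer is the composition of the two transfers.

\subsection{Covers of surfaces.}
We need two existence results. The first is an elementary case of the Hurwitz problem.

\begin{lem}\label{disc}
Let $\Sigma$ be a connected oriented surface of genus $g$ with $l\geq1$ boundary circles, and let $c_1,\dots,c_l$ be positive integers with sum $d\geq2g+1$. Then there is an orientation preserving cover $\Sigma\to D^2$, branched at most over three given interior points, which has degree $c_j$ on the $j$-th boundary circle.
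\end{lem}
\proof Let $\sigma$ be a permutation of cycle type $(c_1,\dots,c_l)$, and let $\xi_1$ be an $l$-cycle containing one point of each cycle of $\sigma$. Then $\sigma\xi_1$ is a $d$-cycle, and we may assume that it is $(1\,2\dots d)$. Put $\xi_2=(1\,2\dots 2g+1)$. The product $\sigma\xi_1\xi_2$ is the $d$-cycle
$$(1,3,\dots,2g+1,\,2,4,\dots,2g,\,2g+2,2g+3,\dots,d).$$
Let $\xi_3$ be its inverse. The cover of $D^2$ with local monodromies $\xi_1,\xi_2,\xi_3$ is connected and has the required degrees on the boundary. Its Euler characteristic is $d-(l-1)-2g-(d-1)=2-2g-l$. \qed

\medskip
The second result is due to Zannier \cite{Z}. We use it in the form given by Pakovich and Zvonkin \cite[Sections 2 and 3]{PZ}.

\begin{thm}\label{Zan}
Let two partitions of $d$ have $l_1$ and $l_2$ parts, and let $\delta$ be the greatest common divisor of all their parts. If $l_1+l_2\leq d/\delta+1$, then there is a cover $S^2\to S^2$ of degree $d$, branched at most over three points, whose local degrees over these points form the two given partitions and the partition $(l_1+l_2-1,1,\dots,1)$.
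\end{thm}

\subsection{Cable spaces.}\label{cable}
Choose tubular neighbourhoods $V_i$ of the knots $K_i$ such that $V_i\subset\operatorname{int}V_{i-1}$. Put $T_i=\partial V_i$. The side of $T_i$ containing $V_i$ is called {\it inner}, and the other side is called {\it outer}. Let $\mu_i$ and $\lambda_i$ be the meridian and the preferred longitude of $K_i$. The slope of $a\lambda_i+b\mu_i$ is written as $b/a\in\mathbb Q\cup\{\infty\}$.

The sphere $S^3$ is the union of the solid torus $X_0=S^3\setminus\operatorname{int}V_0$, the cable spaces $P_i=V_{i-1}\setminus\operatorname{int}V_i$, and $V_n$. Fix $i$ and write $P,p,q,r$ for $P_i,p_i,q_i,r_i$. The space $P$ is Seifert fibred over an annulus $R$, with one singular fibre of multiplicity $p$ over a point $o\in R$. If $h$ is the class of a regular fibre, then in $H_1(P,\mathbb Q)$
$$h=p\lambda_{i-1}+q\mu_{i-1}=\lambda_i+pq\mu_i,\qquad \mu_{i-1}=p\mu_i.$$
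The rational first homology of each boundary torus maps isomorphically onto $H_1(P,\mathbb Q)$. Write a class $v$ as
$$v=c(v)\mu_i+x(v)h.$$
Then $c(v)$ is the degree of the projection of $v$ to $R$, and
\begin{equation}\label{coord}
\begin{array}{llll}
v=a\lambda_{i-1}+b\mu_{i-1}: & c=pb-qa, & x=a/p, & b/a=r+c/(p^2x);\\[3pt]
v=a\lambda_i+b\mu_i: & c=b-pqa, & x=a, & b/a=pq+c/x.
\end{array}
\end{equation}

Let $P'\to P$ be a finite connected unbranched cover. The regular fibre is central in $\pi_1(P)$, and the quotient by it is the orbifold fundamental group of $R$. Therefore $P'$ is a fibrewise cyclic cover of the pullback of $P$ under an orbifold cover $\varphi:\Sigma\to R$. Here $\Sigma$ is oriented and $\varphi$ is branched only over $o$. When the boundary circles are filled by discs, $\varphi$ becomes a cover of the sphere with at most three branch points. For germs of finite morphisms of complex surfaces, this reduction to Belyi maps is used by Kulikov \cite{Ku} and by Orevkov \cite{O}, who describes the germs ramified along one irreducible curve over $x^p=y^q$.

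Let $B_j$ be the boundary tori of $P'$ and let $c_j$ be the degrees of $\varphi$ on the corresponding circles of $\partial\Sigma$. We write $\sum_{\rm in}$ and $\sum_{\rm out}$ for sums over the tori lying over $T_i$ and over $T_{i-1}$, respectively. The following properties will be used.

\begin{itemize}
\item[(P1)] A point of $\varphi^{-1}(o)$ of local degree $\ell$ corresponds to a fibre of $P'$ of multiplicity $p/\ell$.
\item[(P2)] A class $v\in H_1(B_j,\mathbb Z)$ projects to $\partial\Sigma$ with degree $\pm c(v)/c_j$. Hence, if a solid torus with meridian $m$ is glued to $B_j$ and $c(m)\neq0$, then the fibration extends over it, and its core has multiplicity $|c(m)|/c_j$.
\item[(P3)] Let $v_j\in H_1(B_j,\mathbb Q)$ satisfy $c(v_j)=c_j$ for all $j$. The class $\sum_{\rm in}v_j-\sum_{\rm out}v_j$ projects to $\pm\partial\Sigma$, so it is a multiple of the fibre in $H_1(P',\mathbb Q)$. Projecting to $P$, we see that it vanishes if and only if
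\begin{equation}\label{bal}
\textstyle\sum_{\rm in}x(v_j)=\sum_{\rm out}x(v_j).
\end{equation}
\item[(P4)] Conversely, let $\varphi:\Sigma\to R$ be branched only over $o$, with all local degrees over $o$ equal to $p$. Then the pullback of $P$ is an unbranched cover $\Sigma\times S^1\to P$. The lattice of $B_j$ in this cover consists of all integral classes $v$ such that $c_j$ divides $c(v)$.
\end{itemize}

We also use some standard facts about orientable Seifert manifolds with orientable base (see \cite[Chapter VI]{J}). Such a manifold is irreducible unless it is $S^1\times S^2$, and its boundary is incompressible unless it is a solid torus. For a solid torus, the base is a disc and there is at most one singular fibre. For $S^1\times S^2$, the base is a sphere and there are at most two singular fibres. In both cases a regular fibre is nonzero in rational homology.

\section{Graph-universal links: general case}\label{general}
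In this section $L$ is an arbitrary link, $T\subset S^3\setminus L$ is a torus, and all caps and tubes lie over $T$.

\begin{thm}\label{crit}
Suppose that there are caps of types $(s,f)$ and $(s',f')$ on opposite sides of $T$, that these four slopes are distinct, and that the pair $\{s,f\}$ separates $s'$ from $f'$ on the circle of slopes. Then $L$ is graph-universal.
\end{thm}

\subsection{Construction of tubes.}

\begin{lem}\label{turn}
Suppose that there is a cap of type $(s,f)$ on one side of $T$.
\begin{itemize}
\item[$(i)$] Let $A\in GL(H)$ be the identity on the line $f$ and multiplication by a negative number on the line $s$. Then $A$ is the transfer of a tube with both ends on this side.
\item[$(ii)$] Suppose also that there is a good cap of slope $s'\notin\{s,f\}$ on the other side. Then for each slope $t$ separated from $s'$ by $\{s,f\}$, there is a cap of type $(t,f)$ on the first side.
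\end{itemize}
\end{lem}
\proof By Lemma \ref{sub}$(iii)$, we may assume that the given cap is $N=D^2\times S^1$ and that three of its fibres are mapped to $L$. Let $u,h\in H$ be the classes of $\partial D^2$ and of the fibre.

For positive integers $c$ and $c'$, Lemma \ref{disc} gives a cover of $D^2$ by an annulus $\Sigma$, of degree $c$ on $\partial_1$ and $c'$ on $\partial_0$, branched only over the three points which correspond to these fibres. The composition
\begin{equation}\label{ann}
\Sigma\times S^1\longrightarrow N\longrightarrow S^3
\end{equation}
is a tube with both ends on the side of $N$. Since $\partial_1$ is homologous to $-\partial_0$, its transfer from $\partial_1$ to $\partial_0$ sends $cu$ to $-c'u$ and $h$ to $h$. This proves $(i)$.

To prove $(ii)$, replace the meridian of the good cap by a multiple, using Lemma \ref{sub}$(ii)$. We can then assume that this meridian is $cu+xh$ and that $t$ is the slope of $c'u-xh$, where $c,c',x$ are integers and $c,c'>0$. Apply Lemma \ref{fill} to the map (\ref{ann}) with $m_1=cu+xh$. We obtain a cap with meridian $m_0=c'u-xh$. It has type $(t,f)$, since at least two fibres of $\Sigma\times S^1$ are mapped to $L$. \qed

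\begin{lem}\label{all}
Under the assumptions of Theorem {\rm\ref{crit}}, every $A\in GL(H)$ with $\det A<0$ is the transfer of a tube with both ends on the side of the cap of type $(s,f)$.
\end{lem}
\proof Call this side the first one. Choose a projective coordinate on $\mathbb P(H)$ such that $f=\infty$, $f'=0$ and $s'<s<0$. By Lemma \ref{turn}$(ii)$, for every rational $t>0$ there are a cap of type $(t,f)$ on the first side and a cap of type $(t,f')$ on the second side.

Apply Lemma \ref{turn}$(ii)$ again, to the cap with $t=1$ on either side and the caps with $t=1/2$ and $t=2$ on the opposite side. The slopes $1/2$ and $2$ are separated both by $\{1,\infty\}$ and by $\{1,0\}$. Hence there are caps of type $(t,f)$ on the first side for all $t\neq f$, and caps of type $(t,f')$ on the second side for all $t\neq f'$.

Choose a basis $e,e'$ of $H$ with slopes $f,f'$. Let $G^{\pm}$ be the set of all $A\in GL(H)$ such that $Ae=e$ and $\pm\det A>0$. Define $G'^{\pm}$ in the same way using $e'$. Let $W$ and $W'$ be the sets of transfers of tubes with both ends on the first side and on the second side, respectively. An element of $G^-$ or $G'^-$ is diagonalizable over $\mathbb Q$, with eigenvalues $1$ and $\det A<0$. So Lemma \ref{turn}$(i)$ and the gluing of tubes give
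$$G^-\subset W,\qquad G'^-\subset W',\qquad WW'W\subset W,\qquad W'WW'\subset W'.$$

Let $\varepsilon=\operatorname{diag}(1,-1)$. Then $\varepsilon\in G^-$ and $-\varepsilon\in G'^-$, so that $\varepsilon=(-\varepsilon)\varepsilon(-\varepsilon)\in W'$. It follows that the set $S=W\varepsilon$ is closed under multiplication. It contains
$$G^-\varepsilon=G^+\qquad\text{and}\qquad(\varepsilon G'^-\varepsilon)\varepsilon=-G'^+ .$$
In particular, $-1\in S$ and therefore $G'^+\subset S$. The groups $G^+$ and $G'^+$ together contain all upper and lower unipotent matrices and all matrices $\operatorname{diag}(1,a)$ with $a>0$. Every rational matrix of positive determinant is a product of these. Hence $W=S\varepsilon$ contains all matrices of negative determinant. \qed

\subsection{Proof of Theorem \ref{crit}.}
Let $M$ be an oriented graph manifold. It is a union of products $\Sigma_a\times S^1$ and of thickened tori which join their boundary components in pairs, where each $\Sigma_a$ is a connected oriented surface with nonempty boundary. Indeed, a circle bundle becomes trivial after the removal of its parts over a disc and over some M\"obius bands. The orientable circle bundle over a M\"obius band is Seifert fibred over a disc with two singular fibres, so it can also be cut into products.

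By Lemma \ref{sub}$(iii)$, there is a cap $N=D^2\times S^1$ on the second side with three fibres mapped to $L$. Let $u$ and $h$ be the classes of $\partial D^2$ and of the fibre, and let $\Lambda=\langle u,h\rangle$. We choose all product structures compatibly with the orientations.

For each boundary torus $B$ of a product $\Sigma_a\times S^1$, let $\iota_B:H_1(B,\mathbb Z)\to\Lambda$ be the isomorphism sending the oriented boundary circle of $\Sigma_a$ to $u$ and the fibre to $h$. A thickened torus joining $B$ to $B'$ defines an isomorphism $\theta:H_1(B,\mathbb Z)\to H_1(B',\mathbb Z)$ which reverses the boundary orientations. Therefore $A=\iota_{B'}\theta\iota_B^{-1}$ is an automorphism of $\Lambda$ of determinant $-1$. By Lemma \ref{all}, it is the transfer of a tube with both ends on the first side. Choose one such tube for each thickened torus.

Let $k$ be an integer greater than twice the genus of every $\Sigma_a$ and such that $k\Lambda$ is contained in the initial lattices of all chosen tubes. Replace each tube by its cover with initial lattice $k\Lambda$. Its terminal lattice is then $A(k\Lambda)=k\Lambda$.

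By Lemma \ref{disc}, there are covers $\varphi_a:\Sigma_a\to D^2$ of degree $k$ on every boundary circle, branched only over the points which correspond to the three chosen fibres of $N$. The maps
$$\Sigma_a\times S^1\longrightarrow N,\qquad (z,w)\mapsto(\varphi_a(z),w^k),$$
followed by the map $N\to S^3$, are admissible. Each boundary torus $B$ lies over $T$ on the second side, and the induced map in homology is $k\iota_B$. So all lattices are equal to $k\Lambda$, and the tubes can be glued to the products.

We obtain an admissible map of a closed manifold. This manifold consists of the same products as $M$, and the tube joining $B$ to $B'$ induces the isomorphism $(k\iota_{B'})^{-1}A(k\iota_B)=\theta$. A homeomorphism of tori is determined up to isotopy by its action in homology. Hence this manifold is homeomorphic to $M$. \qed

\section{Proof of Theorem \ref{main}}\label{proof1}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are obvious. In this section $L=K$, and we use the notation of Subsection \ref{cable}.

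\subsection{Necessity of condition $(iv)$.}
Suppose that $(iv)$ fails, so that all intervals $J_0,\dots,J_n$ are defined. Let $F:M\to S^3$ be a cover over $K$. We must show that $M$ is irreducible.

Cut $M$ along the inverse images of $T_0,\dots,T_n$ into connected {\it pieces}. A solid torus in $M$ which is a union of pieces is a cap over one of the tori $T_i$. We call it {\it controlled} in either of the following cases:
\begin{itemize}
\item its side is outer and its slope belongs to $J_i$;
\item its side is inner and its slope, which may be $\infty$, does not belong to $\overline J_i$.
\end{itemize}
The pieces over $X_0$ are solid tori of slope $0$, and the pieces over $V_n$ are solid tori of slope $\infty$. All of them are controlled.

\begin{lem}\label{control}
Let $Q\subset M$ be obtained from a piece $P'$ over $P_i$ by attaching controlled solid tori along some of its boundary tori. Then $Q$ is a Seifert manifold with orientable base, and it is not $S^1\times S^2$. If $Q$ is a solid torus, then it is controlled.
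\end{lem}
\proof Put $\rho=\rho_i$ and $\gamma=p\rho-q$, so that the ends of $J_i$ are $pq$ and $pq+\gamma$. Define linear functions
$$y(v)=\gamma x(v)-c(v)/p\ \ \text{on}\ H_1(T_{i-1},\mathbb Q),\qquad y(v)=c(v)-\gamma x(v)\ \ \text{on}\ H_1(T_i,\mathbb Q).$$
By (\ref{coord}), they are equal to $\rho a-b$ and $b-(pq+\gamma)a$, respectively. So they take integer values on integral classes. For a class $v$ with $c(v)>0$, formulas (\ref{coord}) also give the following.
\begin{itemize}
\item[(a)] On $T_{i-1}$, we have $y(v)>0$ if and only if the slope of $v$ lies strictly between $r$ and $\rho$, and $y(v)=0$ if and only if the slope is $\rho$.
\item[(b)] On $T_i$, we have $y(v)<0$ if and only if the slope of $v$ belongs to $J_i$, and $y(v)=0$ if and only if the slope is $pq+\gamma$.
\end{itemize}
Note that $\overline J_{i-1}$ is contained in the segment between $r$ and $\rho$ and does not contain $r$.

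Let $m_j$ be the meridian of a controlled solid torus attached to $B_j$. Its slope belongs to $J_{i-1}$ if $B_j$ lies over $T_{i-1}$, and is outside $\overline J_i$ if $B_j$ lies over $T_i$. In both cases it differs from the slope of the fibre, so we can choose the sign of $m_j$ such that $c(m_j)>0$. By (P2), the fibration extends to $Q$, and the core of this solid torus has multiplicity $e_j=c(m_j)/c_j$. By (a) and (b), $y(m_j)$ is a positive integer. Thus the class $v_j=m_j/e_j$ satisfies
\begin{equation}\label{low}
c(v_j)=c_j,\qquad y(v_j)\geq1/e_j .
\end{equation}

Suppose now that $Q$ is a solid torus or $S^1\times S^2$. In the first case let $B_0=\partial Q$. The meridian of $Q$ is not a fibre, so it has a rational multiple $v_0$ with $c(v_0)=c_0$. In both cases all $v_j$ vanish in $H_1(Q,\mathbb Q)$, while the fibre does not. By (P3), equality (\ref{bal}) holds. If $d=\deg\varphi$, then $\sum_{\rm in}c_j=\sum_{\rm out}c_j=d$, and hence
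$$\sum_jy(v_j)=d-d/p .$$
For $z\in\varphi^{-1}(o)$, let $e_z$ be the multiplicity of the fibre over $z$. By (P1), we have $\sum_z1/e_z=d/p$. The surface $\Sigma$ is planar, so by the Riemann--Hurwitz formula the total number of the tori $B_j$ and the points $z$ is $d+2$. Therefore
\begin{equation}\label{key}
\sum_j\bigl(y(v_j)-1\bigr)+\sum_z\bigl(1/e_z-1\bigr)=-2 .
\end{equation}

Every term in (\ref{key}), apart from the one with $j=0$, corresponds to a fibre of $Q$. By (\ref{low}), such a term is nonnegative if this fibre is regular, and is greater than $-1$ if it is singular.

If $Q=S^1\times S^2$, there are at most two singular fibres and no term with $j=0$. Then the left side of (\ref{key}) is greater than $-2$, a contradiction.

If $Q$ is a solid torus, there is at most one singular fibre, and (\ref{key}) gives $y(v_0)<0$. If $B_0$ lies over $T_i$, then the side of $Q$ is outer, and its slope belongs to $J_i$ by (b). If $B_0$ lies over $T_{i-1}$, then the side of $Q$ is inner, and its slope is outside $\overline J_{i-1}$ by (a). So $Q$ is controlled. \qed

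\medskip
Consider families of controlled solid tori with disjoint interiors whose union contains all pieces over $X_0$ and $V_n$. Choose a family whose union contains the largest number of pieces.

Suppose that two members of this family have the same boundary. Then $M$ is their union. Their sides are opposite, so their slopes are different. Hence $M$ is $S^3$ or a lens space with finite fundamental group, and it is irreducible.

Otherwise, every member is attached to a piece not contained in the family. For each such remaining piece, let $Q$ be its union with all adjacent members. The manifolds $Q$ form a decomposition of $M$ along tori. By Lemma \ref{control}, they are Seifert manifolds with orientable bases, and none of them is $S^1\times S^2$. By the same lemma and the maximality of the family, none of them is a solid torus. So each $Q$ is irreducible, and its boundary, if nonempty, is incompressible. It follows that $M$ is irreducible. This proves $(iii)\Rightarrow(iv)$.

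\subsection{Sufficiency of condition $(iv)$.}
We construct caps on both sides of the tori $T_i$.

\begin{lem}\label{inner}
For $0\leq i\leq n$ there is a good cap over $T_i$ on the inner side with meridian $\mu_i$. If $i<n$, it can be chosen of type $(\infty,r_{i+1})$.
\end{lem}
\proof For $i=n$ take $V_n$. Suppose that such a cap over $T_i$ is given, where $i\geq1$. Consider the cyclic cover $\Sigma\to R$ of degree $p=p_i$ which is totally ramified over $o$, has one boundary circle of degree $p$ corresponding to $T_{i-1}$, and has $p$ boundary circles of degree one corresponding to $T_i$. Apply Lemma \ref{fill} to the cover $\Sigma\times S^1\to P_i$ given by (P4) and to $p\geq2$ copies of the given cap. We obtain a cap over $T_{i-1}$ on the inner side. Its meridian is homologous to $p\mu_i$ in $P_i$, so it is $\mu_{i-1}$. Its type is $(\infty,r_i)$. \qed

\begin{lem}\label{outer}
Let $i\geq1$ and suppose that $J_i$ is defined. Then for every rational $t\in J_i$ there is a cap over $T_i$ on the outer side of type $(t,p_iq_i)$.
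\end{lem}
\proof We first describe a construction. Let $N$ be a cap over $T_{i-1}$ on the outer side, of slope $\tau\in J_{i-1}$, whose meridian $m$ satisfies $c:=c(m)\geq3$. Let $d$ be a common multiple of $p$ and $c$ such that
\begin{equation}\label{cond}
\frac dp+\frac dc\leq\frac d{\gcd(p,c)}+1 .
\end{equation}
Put $c_0=d/p+d/c-1$. By Theorem \ref{Zan}, there is a cover $\Sigma\to R$ of degree $d$, with $\Sigma$ connected and planar, branched only over $o$ and such that
\begin{itemize}
\item all local degrees over $o$ are equal to $p$;
\item all boundary circles corresponding to $T_{i-1}$ have degree $c$;
\item one boundary circle $\partial_0$ corresponding to $T_i$ has degree $c_0$, and the other $d-c_0$ have degree one.
\end{itemize}
Here $d-c_0=d(1-1/p-1/c)+1>1$.

Apply Lemma \ref{fill} to the cover $\Sigma\times S^1\to P_i$ given by (P4), using $d/c$ copies of $N$ and $d-c_0\geq2$ copies of the good cap of Lemma \ref{inner}. We obtain a cap over $T_i$ on the outer side, of type $(s,pq)$ for some $s$. Its meridian $m_0$ has $c(m_0)=c_0$. By (\ref{bal}) and (\ref{coord}),
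$$x(m_0)=\frac dc\,x(m)=\frac d{p^2(\tau-r)} .$$
Therefore
\begin{equation}\label{slope}
s=pq+p^2(\tau-r)\Bigl(\frac1p+\frac1c-\frac1d\Bigr).
\end{equation}

We now prove the lemma by induction on $i$. It suffices to choose $N$ and $d$ such that $t$ lies strictly between $pq$ and $s$. Indeed, the pair $\{s,pq\}$ then separates $t$ from $\infty$, and Lemmas \ref{turn}$(ii)$ and \ref{inner} give a cap of type $(t,pq)$.

Let $i=1$. Take $N=X_0$, so that $\tau=0$ and $c=|q|\geq3$. Since $\gcd(p,c)=1$, every multiple $d$ of $pc$ satisfies (\ref{cond}). As $d\to\infty$, the slope (\ref{slope}) tends to $pq-q-p\operatorname{sign}(q)$. This is the second end of $J_1$ in (\ref{J}), since $\rho_1=-\operatorname{sign}(q)$. So a sufficiently large $d$ has the required property.

Let $i\geq2$. Choose a rational $\tau\in J_{i-1}$ so close to $\rho_i$ that $t$ lies strictly between $pq$ and $pq+p(\tau-r)$. By induction, there is a good cap $N$ of slope $\tau$ over $T_{i-1}$ on the outer side. By Lemma \ref{sub}$(ii)$, we may assume that $c\geq3$. Put $\delta=\gcd(p,c)$ and $d=pc/\delta$. Then (\ref{cond}) is equivalent to $(p/\delta-1)(c/\delta-1)\geq0$, so it holds. Since $d\geq c$, formula (\ref{slope}) shows that $s-pq$ is equal to $p(\tau-r)$ multiplied by a number not less than one. Hence $t$ lies strictly between $pq$ and $s$. \qed

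\medskip
Suppose now that $(iv)$ holds, say $r_{i+1}\in J_i$ with $1\leq i<n$. The interval $J_i$ is open and $p_iq_i$ is one of its ends. So there is a rational $t\in J_i$ such that $r_{i+1}$ lies strictly between $t$ and $p_iq_i$. By Lemmas \ref{outer} and \ref{inner}, there are caps of types $(t,p_iq_i)$ and $(\infty,r_{i+1})$ on opposite sides of $T_i$. The pair $\{t,p_iq_i\}$ separates $\infty$ from $r_{i+1}$. By Theorem \ref{crit}, the knot $K$ is graph-universal. This proves $(iv)\Rightarrow(i)$ and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{cor}}\label{proof2}
If $K_1=T_{p,q}$ with $q>p\geq2$, then $J_1=(pq-p-q,\,pq)$. So the first statement of $(i)$ is the case $n=2$ of Theorem \ref{main}. For the trefoil we have $J_1=(1,6)$, and this interval contains $3/2$. Since all covers over an iterated torus knot are graph manifolds, $(i)$ follows.

To prove $(ii)$, denote by $g_i$ the genus of $K_i$. We use two known results. By the theorem of Hedden \cite{He} and Hom \cite{Ho}, the knot $K_n$ admits a positive $L$-space surgery if and only if $q_1>0$ and $r_{i+1}\geq2g_i-1$ for $1\leq i<n$. It is the link of a plane curve singularity if and only if $q_1>0$ and $r_{i+1}>p_iq_i$ for $1\leq i<n$ (see \cite{EN}).

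For $q_i>0$, the formula for the genus of a cable reads
$$2g_i-1=p_iq_i+p_i(2g_{i-1}-1)-q_i .$$
Compare this with (\ref{J}). By induction on $i$, if $q_1>0$ and $r_{j+1}>p_jq_j$ for all $1\leq j<i$, then $J_i$ is defined and
$$J_i=(2g_i-1,\ p_iq_i).$$
If $K_n$ is the link of a singularity, this applies to all $i$. Then $r_{i+1}\notin J_i$ for all $i<n$, and $K_n$ is not graph-universal.

If $K_n$ admits a positive $L$-space surgery and is not the link of a singularity, take the least $i\geq1$ such that $r_{i+1}<p_iq_i$. Since $r_{i+1}\geq2g_i-1$ and $r_{i+1}$ is not an integer, we have $r_{i+1}\in J_i$. By Theorem \ref{main}, the knot $K_n$ is graph-universal. \qed

\end{document}
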